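\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry,hyperref}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\bk}{\Bbbk}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Irr}{\mathrm{Irr}_{\mathrm{ug}}}
\newcommand{\CS}{\mathcal S}
\newcommand{\CW}{\mathcal W}
\newcommand{\CF}{\mathcal F}
\newcommand{\CK}{\mathcal K}
\newcommand{\oZ}{\mathrm Z}
\newcommand{\oL}{\mathrm L}
\newcommand{\oJ}{\mathrm J}
\newcommand{\oT}{\mathrm T}
\newcommand{\od}{\,\mathrm d}
\newcommand{\bs}{\backslash}
\newcommand{\wt}{\widetilde}
\newcommand{\bpsi}{{\overline\psi}}
\newcommand{\Ze}{\mathrm{Ze}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ind}{Ind}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
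\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Rankin--Selberg integrals for Speh representations]{Archimedean Rankin--Selberg integrals for Speh representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We establish over $\R$ and $\C$ the local theory of the Rankin--Selberg integrals for pairs of Speh representations, which Lapid--Mao and Atobe--Kondo--Yasuda introduced over $p$-adic fields. We prove the functional equation with Artin $\varepsilon$-factors, and we show that the greatest common divisor of the integrals is exactly the expected product of Artin $L$-factors. We also identify the invariant inner product of a Speh representation with the $L^2$ inner product in its Kirillov--Shalika model.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Lapid and Mao \cite{LM20} extended the equal rank Rankin--Selberg integrals of \cite{JPSS83} from generic representations to Speh representations of $p$-adic general linear groups. Atobe, Kondo and Yasuda \cite{AKY22} added the almost equal rank case and used it in their theory of newforms. This paper treats both families of integrals at the archimedean places.

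\subsection{Speh representations and local factors}

Let $\bk$ be $\R$ or $\C$, let $|\cdot|$ be its normalized absolute value, and let $\psi$ be a nontrivial unitary character of $\bk$. Write $\GL_j:=\GL_j(\bk)$. Representations of $\GL_j$ are Casselman--Wallach representations, $\Hom$ refers to continuous maps, and $\times$ denotes normalized induction from a block upper triangular parabolic subgroup. For a character $\chi$ of $\bk^\times$ we abbreviate $\chi(\det g)$ to $\chi(g)$.

Fix an integer $m\geq 1$, put $A:=\bk^{m\times m}$, and identify $A^{i\times j}$ with $\bk^{im\times jm}$. We work with the following groups:
\begin{itemize}
\item $G_n:=\GL_n(A)=\GL_{nm}$, with its standard maximal compact subgroup $K_n$;
\item $M_n$, $N_n$ and $\overline B_n$, the subgroups of $G_n$ that are diagonal, upper unitriangular and lower triangular over $A$;
\item $D_n:=\{g\in G_n\mid e_ng=e_n\}$, where $e_n:=(0,\dots,0,1)\in A^{1\times n}$.
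\end{itemize}
Let $\psi_n(u):=\psi(\sum_{i<n}\tr u_{i,i+1})$ for $u=[u_{i,j}]\in N_n$.

Let $\Irr(n)$ be the set of irreducible unitarizable generic representations of $\GL_n$. Each $\pi\in\Irr(n)$ has the form $\tau_1|\cdot|^{\lambda_1}\times\dots\times\tau_r|\cdot|^{\lambda_r}$ with $\tau_i$ tempered, $\lambda_i\in\R$ and
\[
\kappa(\pi):=\max_i|\lambda_i|<1/2 .
\]
The \emph{Speh representation} $\Sp(\pi,m)$ of $G_n$ is the unique irreducible subrepresentation of
\begin{equation}\label{Pi}
\Pi_m:=\pi|\cdot|^{\frac{1-m}2}\times\pi|\cdot|^{\frac{3-m}2}\times\dots\times\pi|\cdot|^{\frac{m-1}2}.
\end{equation}
It is unitarizable, with contragredient $\Sp(\pi^\vee,m)$. All archimedean components of the discrete automorphic spectrum of general linear groups are of this form.

For $\pi\in\Irr(n)$ and $\pi'\in\Irr(n')$, let $\oL(s,\pi\times\pi')$, $\varepsilon(s,\pi\times\pi',\psi)$ and $\gamma(s,\pi\times\pi',\psi)$ be the Artin factors \cite{T79} of the tensor product of their $L$-parameters. Put
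\[
\oL_m(s,\pi\times\pi'):=\prod_{i=0}^{m-1}\oL(s-i,\pi\times\pi'),
\]
and define $\varepsilon_m$ and $\gamma_m$ by the same product. Thus
\[
\gamma_m(s,\pi\times\pi',\psi)=\varepsilon_m(s,\pi\times\pi',\psi)\,\frac{\oL_m(m-s,\pi^\vee\times\pi'^\vee)}{\oL_m(s,\pi\times\pi')}.
\]

\subsection{Rankin--Selberg integrals}

Spaces of matrices and unipotent groups carry the product of the self-dual measures on their entries, and $\GL_j$ carries the measure $|g|^{-j}\prod\mathrm dg_{a,b}$. The Fourier transform of a Schwartz function on a space of matrices is
\[
\CF_\psi\Phi(Y):=\int\Phi(X)\,\psi(\tr(X\,{}^tY))\od X .
\]
Groups act on functions by right translation.

By \cite[Theorem 4]{CFGK23}, the space $\Hom_{N_n}(\Sp(\pi,m),\psi_n)$ is one-dimensional. It realizes $\Sp(\pi,m)$ on a space $\CW_m(\pi,\psi)$ of functions on $G_n$. This is called the \emph{Shalika model} in \cite{LM20} and the $(n,m)$ model in \cite{CFGK23}. For $m=1$ it is the Whittaker model.

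From now on $n'\in\{n,n-1\}$. For $W\in\CW_m(\pi,\psi)$, $W'\in\CW_m(\pi',\bpsi)$ and $\Phi\in\CS(A^{1\times n})$, the integrals in question are
\begin{equation}\label{Z}
\begin{aligned}
\oZ(s,W,W',\Phi)&:=\int_{N_n\bs G_n}W(g)W'(g)\Phi(e_ng)|g|^s\od g&&(n'=n),\\
\oZ(s,W,W')&:=\int_{N_{n-1}\bs G_{n-1}}W(\diag(g,1))W'(g)|g|^{s-\frac m2}\od g&&(n'=n-1).
\end{aligned}
\end{equation}
In statements covering both cases, the variable $\Phi$ is to be omitted when $n'=n-1$. Set
\[
\oZ^\circ(s,W,W',\Phi):=\oZ(s,W,W',\Phi)/\oL_m(s,\pi\times\pi').
\]
Let $w_n\in\GL_n(A)$ be the anti-diagonal matrix with entries $1\in A$. Write $g^\iota:={}^tg^{-1}$ and $\wt W(g):=W(w_ng^\iota)$. Then $\wt W\in\CW_m(\pi^\vee,\bpsi)$.

\subsection{Main properties of the integrals}

A \emph{holomorphic family} of forms on Fr\'echet spaces $V_1,\dots,V_r$, over an open set $\mathcal H\subset\C$, is a continuous function on $\mathcal H\times V_1\times\dots\times V_r$ that is holomorphic on $\mathcal H$ and linear on each $V_i$. We call it \emph{entire} if $\mathcal H=\C$.

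\begin{thm}\label{main}
Let $\pi\in\Irr(n)$ and $\pi'\in\Irr(n')$, and put $\kappa:=\kappa(\pi)+\kappa(\pi')<1$.
\begin{enumerate}
\item The integrals \eqref{Z} converge absolutely for $\Re(s)>m-1+\kappa$.
\item The forms $\oZ^\circ(s,\cdot)$ extend to an entire family.
\item With $\omega_{\pi'}$ the central character of $\pi'$,
\[
\oZ^\circ(m-s,\wt W,\wt W',\CF_\psi\Phi)=\omega_{\pi'}(-1)^{m(n-1)}\,\varepsilon_m(s,\pi\times\pi',\psi)\,\oZ^\circ(s,W,W',\Phi).
\]
\item The form $\oZ^\circ(s_0,\cdot)$ is nonzero at every $s_0\in\C$.
\end{enumerate}
\end{thm}

Parts (2) and (4) say that $\oL_m(s,\pi\times\pi')$ is the greatest common divisor of the integrals. The value at $s=m$ gives the unitary structure.

\begin{thm}\label{unit}
Let $\pi\in\Irr(n)$. The integral
\[
\langle W_1,W_2\rangle:=\int_{N_n\bs D_n}W_1(p)\overline{W_2(p)}\od p,\qquad W_1,W_2\in\CW_m(\pi,\psi),
\]
taken with the right invariant measure, converges absolutely and is a $G_n$-invariant inner product. Restriction to $D_n$ identifies the Hilbert completion of $\Sp(\pi,m)$ with $L^2(N_n\bs D_n,\psi_n)$, on which $D_n$ acts irreducibly.
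\end{thm}

\begin{rmk}
The papers \cite{LM20,AKY22} work over $p$-adic fields, and \cite[Section 2.1]{LM20} expressly leaves the archimedean case aside. Neither determines the greatest common divisor in general. The recent convergence results of \cite{K26} are also $p$-adic.

Over $\R$ and $\C$, the case $m=1$ is classical; see \cite{J09,CPS04} for Theorem \ref{main} and \cite{B03} for Theorem \ref{unit}. For $m>1$, the integrals with $(n,n')=(1,1)$ are those of Godement--Jacquet \cite{GJ72}, and the ones with $(n,n')=(2,1)$ are those of Friedberg--Jacquet \cite{FJ93,AGJ09}. An $L^2$ model for $n=2$ and $\pi$ in the discrete series was given in \cite{SS90}. We do not treat the case $n'\leq n-2$.
\end{rmk}

\subsection{Degenerate principal series and Godement sections}

Let $\xi=(\xi_1,\dots,\xi_n)$ be a tuple of characters of $\bk^\times$, not necessarily unitary. Put
\[
I(\xi):=\Ind_{\overline B_n}^{G_n}\big((\xi_1\circ\det)\otimes\dots\otimes(\xi_n\circ\det)\big)\qquad\text{(normalized induction)}.
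\]
For $f\in I(\xi)$, the Jacquet integral $W_f(g):=\int_{N_n}f(ug)\bpsi_n(u)\od u$ converges for $\xi$ in a cone and continues holomorphically to all $\xi$ (\cite{W88}, \cite[Section 3.1]{CFGK23}). Let $\CW(\xi,\psi)$ be the space of all $W_f$, with the quotient topology. If $\wt f(g):=f(w_ng^\iota)$, then $\wt f\in I(\wt\xi)$ with $\wt\xi:=(\xi_n^{-1},\dots,\xi_1^{-1})$, and $\wt{W_f}\in\CW(\wt\xi,\bpsi)$ is the Jacquet integral of $\wt f$ with respect to $\bpsi$. For a second tuple $\xi'$, put $\oL_m(s,\xi\times\xi'):=\prod_{i,j}\oL_m(s,\xi_i\times\xi'_j)$, and likewise for $\gamma_m$.

\begin{thm}\label{ps}
Let $\xi$ and $\xi'$ be arbitrary tuples of lengths $n$ and $n'$. For $W\in\CW(\xi,\psi)$ and $W'\in\CW(\xi',\bpsi)$, the integrals \eqref{Z} converge absolutely when $\Re(s)$ is large, and $\oZ(s,\cdot)/\oL_m(s,\xi\times\xi')$ extends to an entire family. Moreover
\begin{equation}\label{FEps}
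\oZ(m-s,\wt W,\wt W',\CF_\psi\Phi)=\epsilon(\xi')^{n-1}\,\gamma_m(s,\xi\times\xi',\psi)\,\oZ(s,W,W',\Phi),
\end{equation}
where $\epsilon(\xi'):=\prod_j\xi'_j(-1)^m$.
\end{thm}

Theorem \ref{ps} covers the models of all the representations $\rho_m(\tau)$ of \cite{CFGK23}, with $\tau$ irreducible and generic but not necessarily unitarizable.

For $m\geq2$, the half-planes of convergence that Theorem \ref{main}\,(1) gives for the two sides of the functional equation are disjoint, and the two $L$-factors can have common poles. The functional equation therefore does not control the poles, and we use two different inductions. Theorem \ref{ps} is proved in Section \ref{sec:ps} by induction on $n+n'$, using Godement sections with coefficients in $A$. For $m=1$ this method is due to Jacquet \cite[Sections 7 and 8]{J09}; it is also the basis of \cite{LLSS23,JLST26}. In Section \ref{sec:ze} we pass to the Zelevinsky model, following the $p$-adic plan of \cite{LM20}. Section \ref{sec:end} then obtains the non-vanishing and the unitary structure by induction on $m$.

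\section{Some analytic preliminaries}

\subsection{Results from the literature}

We take the following from \cite[Proposition 2, Section 2.2 and Section 3.1]{CFGK23}.

\begin{prp}\label{cfgk}
\begin{enumerate}
\item For every $\xi$, the functional $f\mapsto W_f(1)$ is nonzero and spans $\Hom_{N_n}(I(\xi),\psi_n)$.
\item For $\pi\in\Irr(n)$ there is a tuple $\xi$ such that $\pi$ is a quotient of a principal series induced from $\xi_1,\dots,\xi_n$, and $\Sp(\pi,m)$ is a quotient of $I(\xi)$.
\item If $\chi$ is a unitary character, then $\pi\times\chi\in\Irr(n+1)$ and $\Sp(\pi\times\chi,m)\cong\Sp(\pi,m)\times(\chi\circ\det)$, with the factors in either order.
\end{enumerate}
\end{prp}

Choose $\xi,\xi'$ for $\pi,\pi'$ as in (2). Then (1) and the multiplicativity of $\gamma$-factors \cite[Section 16]{J09} give
\begin{equation}\label{same}
\CW_m(\pi,\psi)=\CW(\xi,\psi),\qquad\gamma_m(s,\pi\times\pi',\psi)=\gamma_m(s,\xi\times\xi',\psi).
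\end{equation}
By (3), we also have $\CW_m(\pi\times\chi,\psi)=\CW((\xi,\chi),\psi)$.

Let $U_j\subset\GL_j$ be the upper unitriangular group over $\bk$, and let $\ell(g)$ be the last row of $g\in\GL_j$.

\begin{prp}\label{classical}
Let $\pi,\pi'\in\Irr(n)$, $w\in\CW_1(\pi,\psi)$, $w'\in\CW_1(\pi',\bpsi)$ and $\phi\in\CS(\bk^n)$.
\begin{enumerate}
\item For $\Re(s)>\kappa$ and $0\leq r<n$, the integrals
\begin{align*}
\zeta(s,w,w',\phi)&:=\int_{U_n\bs\GL_n}w(g)w'(g)\phi(\ell(g))|g|^s\od g,\\
\zeta_r(s,w,w')&:=\int_{U_r\bs\GL_r}(ww')(\diag(g,1_{n-r}))|g|^{s-n+r}\od g
\end{align*}
converge absolutely. The integrals of the absolute values are bounded by products of continuous seminorms, locally uniformly in $s$.
\item $\zeta(s,\cdot)/\oL(s,\pi\times\pi')$ extends to an entire family that is nonzero at every point.
\end{enumerate}
\end{prp}

\begin{proof}
For (2) see \cite[Section 2]{J09} and \cite[Section 1]{CPS04}. Part (1) follows from the Iwasawa decomposition and the standard estimate
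\[
|w(tk)|\leq\mathsf p(w)\,\delta(t)^{1/2}\prod_{i<n}|t_i/t_{i+1}|^{-i\nu}(1+|t_i/t_{i+1}|)^{-R}.
\]
Here $t$ is diagonal, $k$ lies in the maximal compact subgroup, $\delta$ is the modular character of the Borel subgroup, $\nu>\kappa(\pi)$ and $R>0$ are arbitrary, and $\mathsf p$ is a continuous seminorm depending on $\nu$ and $R$. See \cite[Lemma 2.5.1 and Proposition 2.6.1]{BP21}, read with the convention of \cite[Section 2.1]{JLST26}.
\end{proof}

\begin{prp}[Baruch]\label{baruch}
Let $\sigma$ be an irreducible representation of $\GL_d$. A continuous bilinear form $\beta$ on $\sigma\times\sigma^\vee$ that is invariant under the mirabolic subgroup $P:=\{g\mid\ell(g)=\ell(1)\}$ is $\GL_d$-invariant.
\end{prp}

\begin{proof}
The operators $\sigma(F)$, $F\in C_c^\infty(\GL_d)$, form a dense subspace of $\sigma\widehat\otimes\sigma^\vee$. The map $F\mapsto\beta(\sigma(F))$ is an eigendistribution for the center of the enveloping algebra, invariant under conjugation by $P$. Every such distribution is invariant under conjugation by $\GL_d$ \cite[Theorem 1.4]{B03}.
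\end{proof}

We also use the Dixmier--Malliavin theorem \cite{DM78}: each vector of a smooth Fr\'echet representation of a Lie group $H$ is a finite sum of vectors $\int_HF(h)\,h\cdot v\od h$ with $F\in C_c^\infty(H)$.

\subsection{Convergence and continuity}

\begin{lem}\label{auto}
Let $\mathcal H$ be $\C$ or an open right half-plane. Let $\mu_s$, $s\in\mathcal H$, be multilinear forms on a product of Fr\'echet spaces. Suppose that each value of $\mu_s$ is holomorphic in $s$, and that $\mu_s$ is continuous for $\Re(s)$ large. Then $\mu$ is a holomorphic family.
\end{lem}

\begin{proof}
Every point of $\mathcal H$ lies in a disc inside $\mathcal H$ whose center has large real part. The Taylor coefficients at the center are pointwise limits of continuous forms, and $\mu_s$ is the pointwise sum of its Taylor series. By the Banach--Steinhaus theorem the coefficients are continuous, hence so is each $\mu_s$, and the $\mu_s$ are equicontinuous on compact sets of $s$.
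\end{proof}

By a \emph{nuclear series} we mean a series $\sum\lambda_iv_i$ with $\sum|\lambda_i|<\infty$ and $(v_i)$ bounded. Every element of a completed projective tensor product of Fr\'echet spaces is a nuclear series of pure tensors with bounded factors. Holomorphic families extend to these tensor products and may be applied to nuclear series term by term.

Let $\|\cdot\|$ be the Euclidean norm of a matrix, and put $\|g\|_*:=\|g\|+\|g^{-1}\|$. By Cramer's rule, for every $C>0$,
\begin{equation}\label{basic}
\int_{\GL_m}\|z\|_*^C(1+\|z\|)^{-R}|z|^\nu\od z<\infty
\end{equation}
if $\nu$ is large in terms of $C$, and $R$ is large in terms of $C$ and $\nu$.

Let $W\in\CW(\xi,\psi)$ and $b=\diag(b_1,\dots,b_n)\in M_n$. Differentiating $W$ along the $(i,i+1)$ block multiplies $W(b)$ by an arbitrary real linear form in $b_{i+1}^{-1}b_i$, up to a constant. Since $I(\xi)$ has moderate growth, there is a constant $C$ such that for each $R$ and a suitable continuous seminorm $\mathsf p_R$,
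\[
|W(bk)|\leq\mathsf p_R(W)\,\|b\|_*^C\prod_{i<n}(1+\|b_{i+1}^{-1}b_i\|)^{-R},\qquad k\in K_n.
\]
Together with \eqref{basic}, this shows that the integrals of Theorem \ref{ps} converge absolutely and are continuous forms when $\Re(s)$ is large.

\subsection{Godement--Jacquet operators}

For a character $\chi$, a function $\Phi\in\CS(A^{n\times n})$ and a function $W$ of moderate growth on $G_n$, put
\[
(\oT_\chi(s,\Phi)W)(x):=\int_{G_n}W(xg)\Phi(g)\chi(g)|g|^{s+\frac{(n-1)m}2}\od g\qquad(\Re(s)\text{ large}).
\]
We need the computation of \cite{GJ72} for principal series in vector-valued form.

\begin{lem}\label{GJ}
The map $(s,\Phi,W)\mapsto\oT_\chi(s,\Phi)W/\oL_m(s,\xi\times\chi)$ extends to a continuous map $\C\times\CS(A^{n\times n})\times\CW(\xi,\psi)\to\CW(\xi,\psi)$ that is holomorphic in $s$. For $\psi'\in\{\psi,\bpsi\}$,
\begin{equation}\label{GJFE}
\oT_{\chi^{-1}}(m-s,\CF_{\psi'}\Phi)\wt W=\gamma_m(s,\xi\times\chi,\psi')\,\big(\oT_\chi(s,\Phi)W\big)^{\sim}.
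\end{equation}
\end{lem}

\begin{proof}
The Jacquet functional is continuous for some $C^r$ norm on $K_n$, and for large $\Re(s)$ the integral defining $\oT_\chi(s,\Phi)f$ converges in that norm. Hence it is enough to prove both assertions for $f\in I(\xi)$ in place of $W$.

Put $d:=nm$. The space $I(\xi)$ is a closed subspace of the principal series induced from the lower triangular Borel subgroup of $\GL_d$ and the characters $\eta_{(i-1)m+a}:=\xi_i|\cdot|^{\frac{m+1}2-a}$, $1\leq a\leq m$. For $k\in K_n$ the Iwasawa decomposition gives
\begin{multline*}
(\oT_\chi(s,\Phi)f)(k)=\int_{K_n}f(k')\chi(k^{-1}k')\\
\cdot\int_{(\bk^\times)^d}\Phi_{k,k'}(t)\prod_{j=1}^d(\eta_j\chi)(t_j)|t_j|^{s-\frac{m-1}2}\od^\times t\od k',
\end{multline*}
for a suitable Haar measure on $K_n$. Here $\Phi_{k,k'}(t):=\int\Phi(k^{-1}(\diag(t)+X)k')\od X$, with $X$ strictly lower triangular. The map $(k,k')\mapsto\Phi_{k,k'}\in\CS(\bk^d)$ is smooth and depends continuously on $\Phi$. The inner integral is a Tate integral whose $L$-factor is $\oL_m(s,\xi\times\chi)$. This proves the first assertion.

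The function $g\mapsto f(g^\iota)$ lies in the principal series induced from the upper triangular Borel subgroup and the $\eta_j^{-1}$. The same computation applies to it. Since
\[
\CF_{\psi'}(\Phi_{k,k'})(t)=\int\CF_{\psi'}\Phi\big({}^tk(\diag(t)+{}^tX)k'^\iota\big)\od X,
\]
the equation \eqref{GJFE} follows from Tate's functional equation in each of the $d$ variables.
\end{proof}

\section{Proof of Theorem \ref{ps}}\label{sec:ps}

\subsection{Godement sections}

Let $[1,0]\in A^{(n-1)\times n}$ be the identity matrix followed by a zero column. For $\Phi\in\CS(A^{(n-1)\times n})$, $h\in G_{n-1}$ and $g\in G_n$, put
\[
\CK^\psi_\Phi(h,g):=\int_{N_n}\Phi(h^{-1}[1,0]ug)\,\bpsi_n(u)\od u.
\]
This kernel transforms on the left by $\bpsi_{n-1}$ in $h$ and by $\psi_n$ in $g$.

For $a\in M_{n-1}$ and $b\in M_n$, the matrix $X=a^{-1}[1,0]ub$ has diagonal entries $a_i^{-1}b_i$ and free entries above the diagonal, and $\tr u_{i,i+1}=\tr(b_{i+1}^{-1}a_iX_{i,i+1})$. Up to a Jacobian, $\CK^\psi_\Phi(a,b)$ is thus a value of a partial Fourier transform of $\Phi$. So there is a constant $C$ such that for all $R$, $k\in K_{n-1}$ and $k'\in K_n$,
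\begin{equation}\label{Kest}
|\CK^\psi_\Phi(ak,bk')|\leq\mathsf p_R(\Phi)\,(\|a\|_*\|b\|_*)^C\prod_{i<n}(1+\|a_i^{-1}b_i\|+\|b_{i+1}^{-1}a_i\|)^{-R}.
\end{equation}
Let $\eta$ be a tuple of $n-1$ characters, $\chi$ a character, and $V\in\CW(\eta,\psi)$. By \eqref{Kest}, the integral
\[
\Theta^\psi_\chi(V,\Phi)(g):=\chi(g)|g|^{\frac{(n-1)m}2}\int_{N_{n-1}\bs G_{n-1}}\CK^\psi_\Phi(h,g)V(h)\chi(h)^{-1}|h|^{-\frac{nm}2}\od h
\]
converges absolutely, with no condition on $\eta$ or $\chi$.

Let $\Omega\subset A^{(n-1)\times n}$ be the open set of matrices of rank $(n-1)m$. The group $G_{n-1}$ acts freely and properly on $\Omega$, with compact quotient. For $\varphi\in I(\eta)$ and $\Phi\in C_c^\infty(\Omega)$, define the \emph{Godement section}
\[
\mathrm g(\varphi,\Phi)(g):=\chi(g)|g|^{\frac{(n-1)m}2}\int_{G_{n-1}}\Phi(h^{-1}[1,0]g)\varphi(h)\chi(h)^{-1}|h|^{-\frac{nm}2}\od h.
\]
The integrand has compact support, and $\mathrm g(\varphi,\Phi)\in I(\eta,\chi)$. This bilinear map is continuous when $\Phi$ is supported in a fixed compact set.

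\begin{lem}\label{gs}
We have $W_{\mathrm g(\varphi,\Phi)}=\Theta^\psi_\chi(W_\varphi,\Phi)$. Every $f\in I(\eta,\chi)$ is a nuclear series $\sum\lambda_i\,\mathrm g(\varphi_i,\Phi_i)$, with $(\varphi_i)$ bounded in $I(\eta)$ and $(\Phi_i)$ bounded in $C_c^\infty(\Omega)$.
\end{lem}

\begin{proof}
In the cone where the Jacquet integral converges absolutely, the identity is Fubini's theorem. Now let $(\eta,\chi)$ vary with $\varphi|_{K_{n-1}}$ fixed. The left side is holomorphic. So is the right side, by \eqref{Kest} and the locally uniform moderate growth of $W_\varphi$. Hence the identity holds for all parameters.

Given $f$, define a smooth function $F:\Omega\to I(\eta)$ by
\[
F([1,0]g)(h):=\chi(g)^{-1}|g|^{-\frac{(n-1)m}2}|h|^{\frac m2}f(\diag(h,1)g).
\]
The equivariance of $f$ shows that this is well defined. For $y=[1,0]g$ we have
\[
\chi(g)|g|^{\frac{(n-1)m}2}F(h^{-1}y)(h)\,\chi(h)^{-1}|h|^{-\frac{nm}2}=f(g).
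\]
Choose $\alpha\in C_c^\infty(\Omega)$ with $\int_{G_{n-1}}\alpha(h^{-1}y)\od h=1$ for all $y\in\Omega$. Expand $\alpha F$ as a nuclear series $\sum\lambda_i\Phi_i\otimes\varphi_i$, with the $\Phi_i$ supported in one compact set. Then $\sum\lambda_i\,\mathrm g(\varphi_i,\Phi_i)=f$.
\end{proof}

\begin{lem}\label{dual}
For every $\Phi\in\CS(A^{(n-1)\times n})$,
\[
\Theta^\psi_\chi(V,\Phi)^\sim=\epsilon(\chi)^{n-1}\,\Theta^\bpsi_{\chi^{-1}}(\wt V,\CF_\bpsi\Phi).
\]
\end{lem}

\begin{proof}
Write $\Phi^*:=\CF_\bpsi\Phi$. By Fourier inversion, $\CK^\psi_\Phi(1,1)$ is the integral of $\Phi^*(Y)\psi(\sum_i\tr Y_{i,i})$ over the matrices $Y$ with $Y_{i,i+1}=1$ and $Y_{i,j}=0$ for $j>i+1$. These are the matrices $w_{n-1}[1,0]uw_n$ with $u\in N_n$. Hence $\CK^\psi_\Phi(1,1)=\CK^\bpsi_{\Phi^*}(w_{n-1},w_n)$. Applying this to the translates $\Phi(h^{-1}\cdot g)$ gives
\[
\CK^\psi_\Phi(h,g)=|h|^{nm}|g|^{-(n-1)m}\,\CK^\bpsi_{\Phi^*}(w_{n-1}h^\iota,w_ng^\iota).
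\]
Now substitute $h\mapsto w_{n-1}h^\iota$ in the integral for $\Theta^\psi_\chi(V,\Phi)(w_ng^\iota)$, and use $\det w_{n-1}\det w_n=(-1)^{m(n-1)}$.
\end{proof}

\subsection{Two recurrence relations}

\begin{prp}\label{rec}
Let $\Re(s)$ be large in terms of the characters involved.
\begin{enumerate}
\item Let $W\in\CW(\xi,\psi)$ be a function on $G_n$, and let $V\in\CW(\eta,\bpsi)$. Let $\Phi_1\in\CS(A^{(n-1)\times n})$, $\Phi_2\in\CS(A^{1\times n})$ and $\Phi(g):=\Phi_1([1,0]g)\Phi_2(e_ng)$. Then
\begin{equation}\label{rec1}
\oZ(s,W,\Theta^\bpsi_\chi(V,\Phi_1),\Phi_2)=\oZ(s,\oT_\chi(s,\Phi)W,V).
\end{equation}
\item Let $W'\in\CW(\xi',\bpsi)$ be a function on $G_{n-1}$, and let $V\in\CW(\eta,\psi)$. Let $\Phi_1\in\CS(A^{(n-1)\times(n-1)})$, $\Phi_2\in\CS(A^{1\times(n-1)})$ and $\Phi([X,z]):=\Phi_1(X)\Phi_2({}^tz)$. Then
\begin{equation}\label{rec2}
\oZ(s,\Theta^\psi_\chi(V,\Phi),W')=\oZ(s,V,\oT_\chi(s,\Phi_1)W',\CF_\bpsi\Phi_2).
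\end{equation}
\end{enumerate}
The left sides converge absolutely and are continuous in all the data. In {\rm(2)} this holds for arbitrary $\Phi\in\CS(A^{(n-1)\times n})$.
\end{prp}

\begin{proof}
Each left side is a double integral over $h$ and $g$. Use the Iwasawa decomposition, and take as variables the elements $x_i=a_i^{-1}b_i$ and $y_i=b_{i+1}^{-1}a_i$ $(i<n)$ of $\GL_m$, together with $b_n$ in case (1). In case (2), $b_n=1$. Since $b_i=b_{i+1}y_ix_i$, each variable occurs in $|b|$ with a positive exponent. The estimate \eqref{Kest} gives rapid decay in $\|x_i\|$ and $\|y_i\|$, and in case (1) the function $\Phi_2$ gives rapid decay in $\|b_n\|$. All remaining factors have moderate growth independent of $s$. By \eqref{basic} the double integrals converge absolutely, with continuous bounds. So we may integrate over $g$ first.

In case (1), the integral over $g$ unfolds to
\begin{multline*}
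\int_{G_n}W(g)\Phi_1(h^{-1}[1,0]g)\Phi_2(e_ng)\chi(g)|g|^{s+\frac{(n-1)m}2}\od g\\
=\chi(h)|h|^{s+\frac{(n-1)m}2}\,(\oT_\chi(s,\Phi)W)(\diag(h,1)).
\end{multline*}
Integrating against $V(h)\chi(h)^{-1}|h|^{-nm/2}$ gives \eqref{rec1}.

In case (2), integration over the last column of $N_n$ gives
\[
\CK^\psi_\Phi(h,\diag(g,1))=|h|^m\,\CF_\bpsi\Phi_2(e_{n-1}h)\int_{N_{n-1}}\Phi_1(h^{-1}ug)\bpsi_{n-1}(u)\od u.
\]
Integrate the last factor against $W'(g)\chi(g)|g|^{s+(n-2)m/2}$ over $N_{n-1}\bs G_{n-1}$. The result is $\chi(h)|h|^{s+(n-2)m/2}(\oT_\chi(s,\Phi_1)W')(h)$. The powers of $|h|$ multiply to $|h|^s$, and \eqref{rec2} follows.
\end{proof}

\subsection{The induction}

We prove Theorem \ref{ps}, for all $\psi$ at once, by induction on $n+n'$. The case $(n,n')=(1,0)$ is trivial, since then $\oZ(s,W,W')=W(1)W'(1)$.

\subsubsection{From $(n,n-1)$ to $(n,n)$}
Write $\xi'=(\eta,\chi)$, and suppose first that $W'=\Theta^\bpsi_\chi(V,\Phi_1)$. By \eqref{rec1}, Lemma \ref{GJ} and the induction hypothesis, the quotient of $\oZ(s,W,W',\Phi_2)$ by
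\[
\oL_m(s,\xi\times\chi)\,\oL_m(s,\xi\times\eta)=\oL_m(s,\xi\times\xi')
\]
is an entire family in $(W,V,\Phi_1,\Phi_2)$. By Lemma \ref{dual} the same holds for the dual integral. Lemma \ref{dual} and \eqref{rec1}, both with $\bpsi$ in place of $\psi$, followed by \eqref{GJFE} and the induction hypothesis, give
\begin{align*}
\oZ(m-s,\wt W,\wt W',\CF_\psi\Phi_2)&=\epsilon(\chi)^{n-1}\,\oZ(m-s,\oT_{\chi^{-1}}(m-s,\CF_\psi\Phi)\wt W,\wt V)\\
&=\epsilon(\chi)^{n-1}\gamma_m(s,\xi\times\chi,\psi)\,\oZ(m-s,(\oT_\chi(s,\Phi)W)^\sim,\wt V)\\
&=\epsilon(\xi')^{n-1}\gamma_m(s,\xi\times\xi',\psi)\,\oZ(s,\oT_\chi(s,\Phi)W,V)
\end{align*}
as meromorphic functions. By \eqref{rec1} this is \eqref{FEps}.

A general $W'$ is a nuclear series of such functions, by Lemma \ref{gs}. Each side of \eqref{FEps} may be computed term by term in its own half-plane of convergence. After division by the $L$-factor, the resulting series converges locally uniformly on $\C$. This gives the continuation and \eqref{FEps} in general, and Lemma \ref{auto} gives the continuity.

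\subsubsection{From $(n-1,n-1)$ to $(n,n-1)$}
Write $\xi=(\eta,\chi)$. Expand $W$ by Lemma \ref{gs}, and expand the resulting element of $\CW(\eta,\psi)\widehat\otimes\CS(A^{(n-1)\times n})$ in the pure tensors of Proposition \ref{rec}\,(2). As before, it suffices to treat $W=\Theta^\psi_\chi(V,\Phi)$ with $\Phi$ such a tensor. This $W$ need not belong to $\CW(\xi,\psi)$, but Lemma \ref{dual} and Proposition \ref{rec} apply to it.

By \eqref{rec2}, Lemma \ref{GJ} and the induction hypothesis, $\oZ(s,W,W')/\oL_m(s,\xi\times\xi')$ is an entire family in $(V,\Phi_1,\Phi_2,W')$. By Lemma \ref{dual}, and \eqref{rec2} for $\bpsi$,
\[
\oZ(m-s,\wt W,\wt W')=\epsilon(\chi)^{n-1}\,\oZ\big(m-s,\wt V,\oT_{\chi^{-1}}(m-s,\CF_\bpsi\Phi_1)\wt W',\CF_\psi\CF_\bpsi\Phi_2\big).
\]
Applying \eqref{GJFE} produces the factor
\[
\gamma_m(s,\xi'\times\chi,\bpsi)=\epsilon(\xi')\epsilon(\chi)^{n-1}\gamma_m(s,\xi'\times\chi,\psi).
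\]
The induction hypothesis then produces the factor $\epsilon(\xi')^{n-2}\gamma_m(s,\eta\times\xi',\psi)$ and leaves the right side of \eqref{rec2}. The total factor is $\epsilon(\xi')^{n-1}\gamma_m(s,\xi\times\xi',\psi)$. This completes the proof of Theorem \ref{ps}. \qed

\section{The integrals in the Zelevinsky model}\label{sec:ze}

In this section $n'=n$, $d:=nm$, $\sigma:=\Sp(\pi,m)$ and $\sigma':=\Sp(\pi',m)$.

\subsection{Model transition}

We connect the Shalika model to the Zelevinsky model by deforming a grading, in the manner of \cite{GGS17}. The unitarity of the transition over $p$-adic fields is due to \cite{LM20}. For the archimedean convergence of such transition integrals, compare \cite[Section 3.2]{CFGK23}.

Index the coordinates of $\bk^d$ by pairs $(i,a)$, where $i\leq n$ is the number of the block and $a\leq m$ is the place within it. Choose real numbers $c_1<\dots<c_m$ that are linearly independent over $\mathbb Q$. For $t\geq0$, give the matrix position $((i,a),(j,b))$ the degree
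\[
j-i+t(c_b-c_a).
\]
Degrees add under matrix multiplication. Let $H_t\subset D_n$ be the unipotent group of all matrices $u$ such that $u-1$ is supported on the positions with $i<n$ and degree $>1/2$. Put
\[
\Psi(u):=\psi\Big(\sum_{i<n}\sum_{a}u_{(i,a),(i+1,a)}\Big).
\]
The positions in this sum have degree $1$, so $\Psi$ is a character of every $H_t$. We have $(H_0,\Psi)=(N_n,\psi_n)$. For large $t$ the group $H_t$ is constant, and we denote it by $H_\infty$.

\begin{lem}\label{trans}
Let $\lambda_\infty\in\Hom_{H_\infty}(\sigma,\Psi)$ be nonzero. There is a nonzero $\lambda_0\in\Hom_{H_0}(\sigma,\Psi)$ such that
\[
\int_{H_t\bs G_n}|\lambda_t(gv)|^2\,|\Phi(e_ng)|\,|g|^\nu\od g\in[0,\infty]
\]
is the same for $t=0$ and $t=\infty$, for all $v$, $\Phi$ and $\nu\in\R$. Suppose that $\lambda'_0$ is obtained in the same way from $\lambda'_\infty\in\Hom_{H_\infty}(\sigma',\overline\Psi)$, and that these integrals are finite for $(v,\nu)$ and for $(v',\nu')$. Then, for $2\Re(s)=\nu+\nu'$, the integral
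\[
\int_{H_t\bs G_n}\lambda_t(gv)\lambda'_t(gv')\Phi(e_ng)|g|^s\od g
\]
converges absolutely and is the same for $t=0$ and $t=\infty$.
\end{lem}

\begin{proof}
The group $H_t$ changes only at the finitely many $t>0$ where some position has degree $1/2$. Fix such a $t$. By linear independence, exactly one pair $a<b$ satisfies $t(c_b-c_a)=r+\frac12$ with $r$ an integer. The positions of degree $1/2$ with $i<n$ are
\[
((j+r,a),(j,b))\quad\text{and}\quad((j,b),(j+r+1,a)),\qquad1\leq j\leq n-r-1.
\]
Those of the first kind define a vector group $X$ with coordinates $x_j$, and those of the second kind a vector group $Y$ with coordinates $y_j$. Just above $t$ our group is $H_tX$, and just below $t$ it is $H_tY$. By comparing degrees, $X$ and $Y$ normalize $H_t$ and fix $\Psi|_{H_t}$. Also $yxy^{-1}x^{-1}\in H_t$, and
\[
\langle x,y\rangle:=\Psi(yxy^{-1}x^{-1})=\psi\Big(\sum_jy_jx_{j+1}-\sum_jx_jy_j\Big).
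\]
The bilinear form on the right has determinant $\pm1$.

Let $\lambda^+\in\Hom_{H_tX}(\sigma,\Psi)$. Then $\lambda^+(yxv)=\langle x,y\rangle\lambda^+(yv)$. Differentiating in $x$, we see that any polynomial in $y$ times $\lambda^+(yv)$ equals $\lambda^+(yEv)$ for some $E$ in the enveloping algebra of $X$. By moderate growth, $\lambda^+(yv)$ decreases rapidly in $y$, with bounds continuous in $v$. Therefore
\[
\lambda^-(v):=\int_Y\lambda^+(yv)\od y
\]
defines an element of $\Hom_{H_tY}(\sigma,\Psi)$, and $x\mapsto\lambda^-(xv)$ is the Fourier transform of $y\mapsto\lambda^+(yv)$. In particular $\lambda^-\neq0$ if $\lambda^+\neq0$, and
\[
\int_X|\lambda^-(xv)|^2\od x=\int_Y|\lambda^+(yv)|^2\od y.
\]
Replace $v$ by $gv$ and integrate over $H_tXY\bs G_n$ against $|\Phi(e_ng)||g|^\nu$, which is left invariant under $H_tXY$. This shows that the first integral of the lemma does not change across $t$. The second integral converges absolutely on both sides of $t$ by the Cauchy--Schwarz inequality, and Parseval's formula shows that it does not change either. Now go through the critical values of $t$ in decreasing order.
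\end{proof}

\subsection{Reduction to classical integrals}

For the rest of this section, reorder the coordinates so that $(i,a)$ becomes number $i+(a-1)n$. Then $e_ng$ consists of the rows $n,2n,\dots,mn$ of $g$, the group $H_\infty$ is $U_d\cap D_n$, and $\Psi(u)=\psi(\sum_{n\nmid j}u_{j,j+1})$ is a character of $U_d$.

Realize the representation $\Pi_m\supset\sigma$ of \eqref{Pi} on functions with values in $\pi^{\widehat\otimes m}$, and let $\lambda_\pi$ be a nonzero Whittaker functional on $\pi$. For $f\in\sigma$ put
\[
W^\Ze_f(g):=\lambda_\pi^{\otimes m}(f(g)).
\]
The functional $\lambda_\infty(f):=W^\Ze_f(1)$ lies in $\Hom_{U_d}(\sigma,\Psi)$. It is nonzero, because $\pi^{\widehat\otimes m}$ embeds in its Whittaker model. By uniqueness, the functional $\lambda_0$ of Lemma \ref{trans} defines the Shalika model of $\sigma$. We use it to identify $\sigma$ with $\CW_m(\pi,\psi)$, and we treat $\sigma'$ likewise with $\bpsi$. Put
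\[
\Phi^\flat(g):=\int_{e_nU_d}\Phi(yg)\od y,
\]
the integral being over the affine space $e_nU_d\cong H_\infty\bs U_d$.

\begin{prp}\label{nn}
Parts {\rm(1)} and {\rm(2)} of Theorem \ref{main} hold when $n'=n$. For $\Re(s)>m-1+\kappa$,
\begin{equation}\label{ZZe}
\oZ(s,f,f',\Phi)=\int_{U_d\bs\GL_d}W^\Ze_f(g)W^\Ze_{f'}(g)\Phi^\flat(g)|g|^s\od g.
\end{equation}
\end{prp}

\begin{proof}
We start from the right side of \eqref{ZZe}. Let $Q$ be the standard parabolic subgroup of type $(n,\dots,n)$. Let $l=\diag(l_1,\dots,l_m)$ lie in its Levi subgroup, and let $k\in K_n$. View $y\in e_nU_d$ as an $m\times m$ array of vectors in $\bk^n$. Its entries are $0$ below the diagonal, $(0,\dots,0,1)$ on the diagonal, and free above the diagonal. Hence
\[
\Phi^\flat(lk)=\prod_a|l_a|^{1-a}\cdot\Phi_k(\ell(l_1),\dots,\ell(l_m)),
\]
where $\Phi_k\in\CS(\bk^n)^{\widehat\otimes m}$ depends continuously on $(k,\Phi)$. Moreover
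\[
W^\Ze_f(lk)=\delta_Q(l)^{1/2}\prod_a|l_a|^{a-\frac{m+1}2}\cdot\lambda_\pi^{\otimes m}\big(\pi^{\otimes m}(l)f(k)\big).
\]
By the Iwasawa decomposition, the right side of \eqref{ZZe} equals
\begin{equation}\label{Iw}
\int_{K_n}\Big(\bigotimes_{a=1}^m\zeta(s-m+a,\cdot)\Big)\big(f(k),f'(k),\Phi_k\big)\od k.
\end{equation}
By Proposition \ref{classical}\,(1) and expansion in nuclear series, this computation is absolutely convergent for $\Re(s)>m-1+\kappa$.

Apply this to the pairs $(\pi,\overline\pi)$ and $(\overline{\pi'},\pi')$ and to a Schwartz majorant of $|\Phi|$. The first integrals of Lemma \ref{trans} are then finite for $\nu>m-1+2\kappa(\pi)$ and $\nu'>m-1+2\kappa(\pi')$. That lemma gives Theorem \ref{main}\,(1) and \eqref{ZZe}. By Proposition \ref{classical}\,(2), the quotient of \eqref{Iw} by $\oL_m(s,\pi\times\pi')$ is an entire family.
\end{proof}

\subsection{Intermediate integrals}

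Let $\Phi_1\in\CS(\bk^{(m-1)\times d})$, and define $\Phi_1^\flat$ as above, using only the first $m-1$ rows of $e_n$. For $v=(f,f',\Phi_1)$ and $d-n\leq j<d$, put
\[
\oJ_j(s,v):=\int_{U_j\bs\GL_j}\big(W^\Ze_fW^\Ze_{f'}\Phi_1^\flat\big)(g)\,|g|^{s-d+j}\od g,
\]
where $\GL_j$ is embedded in the upper left corner of $\GL_d$. We set $\oL_0:=1$.

\begin{lem}\label{J}
\begin{enumerate}
\item The integral $\oJ_j(s,v)$ converges absolutely for $\Re(s)>m-1+\kappa$. The quotient $\oJ_j^\circ(s,\cdot):=\oJ_j(s,\cdot)/\oL_{m-1}(s-1,\pi\times\pi')$ extends to a holomorphic family on $\Re(s)>\kappa$.
\item Let $m\geq2$. There are linear maps $\partial:\sigma\to\Sp(\pi,m-1)$ and $\partial:\sigma'\to\Sp(\pi',m-1)$ with dense images such that
\[
\oJ_{d-n}(s,v)=\oZ(s-1,\partial f,\partial f',\partial\Phi_1).
\]
Here the right side is the integral \eqref{Z} for $m-1$, and $\partial\Phi_1$ is the integral of $\Phi_1$ over its last $n$ columns.
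\end{enumerate}
\end{lem}

\begin{proof}
(1) Put $r:=j-d+n$. Repeat the computation of \eqref{Iw} in $\GL_j$, with the parabolic subgroup $Q_j$ of type $(n,\dots,n,r)$. On its Levi subgroup, $\delta_Q/\delta_{Q_j}=\prod_{a<m}|l_a|^{n-r}$. So $\oJ_j(s,v)$ is the integral, over the maximal compact subgroup of $\GL_j$, of the form
\[
\Big(\bigotimes_{a=1}^{m-1}\zeta(s-m+a,\cdot)\Big)\otimes\zeta_r(s,\cdot)
\]
evaluated at $(f(k),f'(k),(\Phi_1)_k)$. Now apply Proposition \ref{classical}.

(2) For $g\in\GL_{d-n}$ put $\partial f(g):=|g|^{\frac{1-n}2}(\mathrm{id}\otimes\lambda_\pi)f(g)$. This defines a map $\Pi_m\to\Pi_{m-1}$ that is $\GL_{d-n}$-equivariant up to a character. Being the unique irreducible subrepresentation of $\Pi_m$, the representation $\sigma$ is contained in
\[
\Sp(\pi,m-1)|\cdot|^{-\frac12}\times\pi|\cdot|^{\frac{m-1}2}.
\]
Thus $\partial\sigma\subset\Sp(\pi,m-1)$. On $\GL_{d-n}$ we have
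\[
W^\Ze_f(g)=|g|^{\frac{n-1}2}W^\Ze_{\partial f}(g)\quad\text{and}\quad\Phi_1^\flat(g)=(\partial\Phi_1)^\flat(g).
\]
The first identity shows that $\partial\sigma\neq0$, so $\partial\sigma$ is dense by irreducibility. The two identities and \eqref{ZZe} give the formula.
\end{proof}

For $x\in\bk^{j+1}$ with $x_{j+1}\neq0$, let $q_x\in\GL_{j+1}$ be the identity matrix with its last row replaced by $x$. In the coordinates $g=hq_x$, $h\in U_j\bs\GL_j$, the measure on $U_{j+1}\bs\GL_{j+1}$ is $|g|^{-1}\mathrm dh\od x$. Therefore, for $\Re(s)>m-1+\kappa$ and $\phi\in\CS(\bk^{j+1})$,
\begin{multline}\label{step}
\int_{\bk^{j+1}}\phi(x)\,|q_x|^{s-d+j}\,\oJ_j(s,q_x\cdot v)\od x\\
=\int_{U_{j+1}\bs\GL_{j+1}}\big(W^\Ze_fW^\Ze_{f'}\Phi_1^\flat\big)(g)\,\phi(\ell(g))\,|g|^{s-d+j+1}\od g.
\end{multline}
If $j+1=d$, the right side is $\oZ(s,f,f',\Phi_1\otimes\phi)$.

Suppose that $j+1<d$. Then \eqref{step} also holds for $\phi=1$, with right side $\oJ_{j+1}(s,v)$. For a column vector $z$ of length $j+1$, let $u(z)\in U_d$ be the matrix with $z$ above the diagonal in column $j+2$ and no other off-diagonal entries. Since $n\nmid j+1$, we have $W^\Ze_f(gu(z))=\psi(\ell(g)z)W^\Ze_f(g)$ for $g\in\GL_{j+1}$. So for a Schwartz function $\phi$, the right side of \eqref{step} is
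\begin{equation}\label{fphi}
\oJ_{j+1}(s,f_\phi,f',\Phi_1),\qquad\text{where}\quad f_\phi:=\int\CF_\bpsi\phi({}^tz)\,u(z)\cdot f\od z\in\sigma.
\end{equation}

\section{Proof of Theorems \ref{main} and \ref{unit}}\label{sec:end}

\subsection{Theorem \ref{main}: the case $n'=n$}

Parts (1) and (2) are Proposition \ref{nn}. Part (3) follows from Theorem \ref{ps} and \eqref{same}, since $\epsilon(\xi')=\omega_{\pi'}(-1)^m$.

We prove (4) by induction on $m$. The case $m=1$ is Proposition \ref{classical}\,(2). Let $m\geq2$. As in Jacquet's treatment of Langlands quotients \cite{J79}, we descend to a smaller group on one half-plane and use the functional equation on the other. One of $s_0$ and $m-s_0$ has real part at least $1$. By (3) we may therefore assume that $\Re(s_0)\geq1>\kappa$.

The induction hypothesis at $s_0-1$, Lemma \ref{J}\,(2) and continuity show that $\oJ^\circ_{d-n}(s_0,\cdot)\neq0$. Suppose that $\oJ_j^\circ(s_0,v)\neq0$ for some $j<d$. Let $\phi\geq0$ be a nonzero smooth function supported in a small neighborhood of $(0,\dots,0,1)$. Divide the left side of \eqref{step} by $\oL_{m-1}(s-1,\pi\times\pi')$. By Lemma \ref{J}\,(1), the result is holomorphic on $\Re(s)>\kappa$, and its value at $s_0$ is
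\[
\int\phi(x)\,|q_x|^{s_0-d+j}\,\oJ^\circ_j(s_0,q_x\cdot v)\od x.
\]
By continuity this is nonzero if the support of $\phi$ is small enough. If $j+1<d$, then \eqref{fphi} shows that $\oJ^\circ_{j+1}(s_0,\cdot)\neq0$. After $n$ steps we find data for which
\[
\frac{\oZ(s,f,f',\Phi)}{\oL_{m-1}(s-1,\pi\times\pi')}=\oL(s,\pi\times\pi')\,\oZ^\circ(s,f,f',\Phi)
\]
is nonzero at $s_0$. The factor $\oL(s,\pi\times\pi')$ has no pole with $\Re(s)>\kappa$. This proves (4).

\subsection{Theorem \ref{main}: the case $n'=n-1$}

We return to the original order of the coordinates. For $W\in\CW_m(\pi,\psi)$ and $\nu\in\R$, put
\[
E_\nu(W):=\int_{N_n\bs D_n}|W(p)|^2|p|^{\nu-m}\od p=\int_{N_{n-1}\bs G_{n-1}}|W(\diag(g,1))|^2|g|^{\nu-m}\od g.
\]
For $y\in A^{1\times n}$ of rank $m$, choose $g_y\in G_n$ with $e_ng_y=y$. For $\Phi\geq0$, Tonelli's theorem gives
\begin{equation}\label{fibre}
\oZ(\nu,W,\overline W,\Phi)=\int_{A^{1\times n}}\Phi(y)\,|g_y|^{\nu-m}E_\nu(g_y\cdot W)\od y.
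\end{equation}

Let $\nu>m-1+2\kappa(\pi)$. By \eqref{fibre} and the case $n'=n$, the function $g\mapsto E_\nu(g\cdot W)$ is locally integrable on $G_n$. By the Cauchy--Schwarz inequality, $E_\nu(F*W)<\infty$ for every $F\in C_c^\infty(G_n)$, where $F*W:=\int F(g)\,g\cdot W\od g$. By the Dixmier--Malliavin theorem, $E_\nu$ is finite on the whole model.

The same theorem, applied to the unipotent radical of $D_n$, writes $W(\diag(g,1))$ as a finite sum of terms $W_1(\diag(g,1))\phi(e_{n-1}g)$, with $W_1\in\CW_m(\pi,\psi)$ and $\phi$ a Schwartz function. If $2\Re(s)=\nu+\nu'$, such a term contributes at most
\[
E_\nu(W_1)^{1/2}\,\oZ(\nu',\overline{W'},W',\phi\overline\phi)^{1/2}
\]
to the integral of the absolute value in \eqref{Z}. This is finite when $\nu'>m-1+2\kappa(\pi')$, which proves (1).

Choose $\xi,\xi'$ as in \eqref{same}. By Theorem \ref{ps} the integrals are meromorphic. Fix $s_0\in\C$, and choose a unitary character $\chi=|\cdot|^{\mathrm it}$ such that $\oL_m(s,\pi\times\chi)$ and $\oL_m(s,\xi\times\chi)$ are both regular at $s_0$. Put $\pi'':=\pi'\times\chi\in\Irr(n)$. For $\Phi_1\in C_c^\infty(\Omega)$, Lemma \ref{gs} and Proposition \ref{cfgk} show that $\Theta^\bpsi_\chi(W',\Phi_1)\in\CW_m(\pi'',\bpsi)$. The relation \eqref{rec1} becomes
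\begin{equation}\label{pad}
\oZ^\circ(s,\oT_\chi(s,\Phi_1\otimes\Phi_2)W,W')=\oL_m(s,\pi\times\chi)\,\oZ^\circ(s,W,\Theta^\bpsi_\chi(W',\Phi_1),\Phi_2).
\end{equation}
Let $\Phi_1$ range over the functions supported in a fixed compact subset of $\Omega$. By the case $n'=n$, the last factor of \eqref{pad} is an entire family, so \eqref{pad} extends to the completed tensor product in $(\Phi_1,\Phi_2)$.

Let $F\in C_c^\infty(G_n)$. For a suitable compact set, $F_s:=F\chi^{-1}|\cdot|^{-s-(n-1)m/2}$ is an entire function of $s$ with values in this tensor product, and $\oT_\chi(s,F_s)W=F*W$. Thus $\oZ^\circ(s,F*W,W')$ is regular at $s_0$. Since $s_0$ was arbitrary, the Dixmier--Malliavin theorem and Lemma \ref{auto} give (2). Part (3) again follows from Theorem \ref{ps} and \eqref{same}.

Finally, suppose that $\oZ^\circ(s_0,\cdot)=0$ for the pair $(\pi,\pi')$. By Lemma \ref{GJ} and the choice of $\chi$, the operator $\oT_\chi(s,\cdot)$ is regular at $s_0$. Hence the left side of \eqref{pad} vanishes there. By Lemma \ref{gs}, the functions $\Theta^\bpsi_\chi(W',\Phi_1)$ span a dense subspace of $\CW_m(\pi'',\bpsi)$. So $\oZ^\circ(s_0,\cdot)=0$ for the pair $(\pi,\pi'')$, which contradicts the case $n'=n$. This completes the proof of Theorem \ref{main}. \qed

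\subsection{Proof of Theorem \ref{unit}}

Take $\pi'=\pi^\vee$, so that $\sigma'=\sigma^\vee\cong\overline\sigma$. The point $s=m$ lies in the domain of convergence of all the integrals of Section \ref{sec:ze}, whose coordinates we use again. We claim that there is a continuous $G_n$-invariant bilinear form $\beta$ on $\sigma\times\sigma'$ such that
\begin{equation}\label{atm}
\oZ(m,f,f',\Phi)=\beta(f,f')\int\Phi(y)\od y.
\end{equation}
As in \cite{LM20}, we argue by induction on $m$ through the mirabolic subgroup $P$ of $\GL_d$.

Suppose that $\int\Phi_1=0$. All translates of $\Phi_1$ then have integral zero. Hence $\oJ_{d-n}(m,g\cdot v)=0$ for all $g\in\GL_d$: for $m\geq2$ this follows from Lemma \ref{J}\,(2) and the induction hypothesis, and for $m=1$ the function $\Phi_1$ is the constant $0$. Applying \eqref{step} repeatedly with $\phi=1$ gives $\oJ_{d-1}(m,v)=0$. It follows that in general
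\[
\oJ_{d-1}(m,f,f',\Phi_1)=\beta(f,f')\int\Phi_1
\]
for a continuous bilinear form $\beta$.

The left side is an integral over $U_d\bs P$ against $|p|^{m-1}$ times the right invariant measure. Translating $v$ by $p\in P$ therefore multiplies it by $|p|^{1-m}$. The integral $\int\Phi_1$ is multiplied by the same factor. So $\beta$ is $P$-invariant, and Proposition \ref{baruch} shows that it is $\GL_d$-invariant. Now \eqref{step} with $j=d-1$ gives \eqref{atm} for $\Phi=\Phi_1\otimes\phi$. The claim follows by continuity.

Let $W\in\CW_m(\pi,\psi)$. Comparing \eqref{atm} with \eqref{fibre}, we get $E_m(g\cdot W)=\beta(W,\overline W)$ for almost all $g\in G_n$. Let such $g$ tend to $1$. Fatou's lemma gives $E_m(W)\leq\beta(W,\overline W)$ for every $W$. Thus $E_m^{1/2}$ is a continuous seminorm, and so $E_m(g\cdot W)=\beta(W,\overline W)$ for all $g$. If this number is zero, then every translate of $W$ vanishes at $1$, and $W=0$. By polarization, $\langle\cdot,\cdot\rangle$ is an absolutely convergent invariant inner product.

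Restriction to $D_n$ now embeds the Hilbert completion of $\sigma$ as a nonzero closed $D_n$-invariant subspace of $L^2(N_n\bs D_n,\psi_n)$. It remains to see that this space is irreducible, which is clear for $n=1$. In general $D_n=G_{n-1}\ltimes A^{(n-1)\times1}$, and the stabilizer in $G_{n-1}$ of the character $z\mapsto\psi(\tr(e_{n-1}z))$ is $D_{n-1}$. By induction in stages, $L^2(N_n\bs D_n,\psi_n)$ is unitarily induced from the tensor product of this character and $L^2(N_{n-1}\bs D_{n-1},\psi_{n-1})$. It is irreducible by Mackey's theorem on semidirect products and induction on $n$. \qed

\end{document}
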